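\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{booktabs,enumitem,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\floatstyle{boxed}
\newfloat{algobox}{t}{loa}
\floatname{algobox}{Algorithm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\tour}{\mathrm{tour}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\hg}{\widehat g}
\newcommand{\hl}{\widehat\ell}

\title{Metric TSP in Random-Order Streams:\\
A One-Pass $(3/2+\epsilon)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
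\begin{document}
\maketitle

\begin{abstract}
We consider the metric traveling salesman problem when the distances
between $n$ points are revealed once each, in random order. With one
pass and near-linear space, the best ratio known was the factor $2$ of
the minimum spanning tree. We show that these resources suffice for a
tour within $3/2+\epsilon$ of the optimum. The tour is found by
exhaustive search on the stored edges, and polynomial time gives
$7/4+\epsilon$. If the stream lists the edges of a graph with bounded
weights, we preserve the Held--Karp bound within $1+\epsilon$. This
gives a one-pass, polynomial-time $(7/5+\epsilon)$-approximation for
graphic TSP. For graphs with unbounded weights, beating $2$ takes
quadratic space even in random order.

The main tool is a sparsification lemma for the Held--Karp relaxation
of a graph with an added root. We apply it to nets of the crowded parts
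of the metric, one range of distances at a time. The resulting
fractional tours pay for a parity correction, and their total cost over
all ranges is essentially that of a single optimum tour.
\end{abstract}

\section{Introduction}
The metric traveling salesman problem (TSP) has a simple streaming
algorithm. One pass and $n\cdot\poly\log n$ bits, the budget of the
\emph{semi-streaming} model~\cite{fkmsz}, are enough to maintain a
minimum spanning tree, and doubling the tree gives a
$2$-approximation. Offline, Christofides and Serdyukov reach $3/2$ by
matching the odd vertices of the tree~\cite{christofides,serdyukov}. A
streaming algorithm learns which vertices are odd only after the
distances between them have gone by.

Chen, Khanna, and Tan~\cite{ckt} distinguish two kinds of input. A
\emph{graph stream} lists the edges of a weighted graph, whose shortest
paths define the metric. A \emph{metric stream} lists all $\binom n2$
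distances. They proved that a one-pass ratio below $2$ needs
$\Omega(n^2)$ bits in graph streams, and they asked whether such a ratio
is achievable in metric streams. Their streams are ordered by an
adversary. We study the same question for a worst-case metric in
uniformly random order, where no ratio below $2$ was known either.

\begin{quote}
\emph{Is there a semi-streaming algorithm that reads a randomly ordered
metric once and beats the factor $2$ for TSP?}
\end{quote}
There is, and its ratio comes arbitrarily close to that of Christofides
and Serdyukov. Write $\OPT$ for the optimum of the metric, $\TSP(K)$ for
the cost of a shortest closed spanning walk in a graph $K$, and $\HK(K)$
for its Held--Karp bound.

\begin{theorem}[Main result]\label{thm:main}
Fix $\epsilon,\delta>0$. Let $d$ be a metric on $[n]$ with integer
distances in $[1,W]$, given as a metric stream in uniformly random
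order. Knowing $n$ and $W$, a randomized algorithm with one pass,
polynomial time, and $O_{\epsilon,\delta}(n\log^{O(1)}(nW))$ bits stores
a graph $K$ of input pairs such that
\[
       \Pr\big[\TSP(K)\le(3/2+\epsilon)\OPT\big]\ge1-\delta .
\]
The exponent of the logarithm is absolute. On this event, exhaustive
search finds a $(3/2+\epsilon)$-approximate tour within the same space,
and the Christofides--Serdyukov algorithm on $K$ finds a
$(7/4+\epsilon)$-approximate tour in polynomial time.
\end{theorem}

With bounded weights we get a stronger guarantee, and it holds for
graph streams.

\begin{theorem}[Bounded weights]\label{thm:bounded}
Fix $\epsilon,\delta>0$ and $W$. Let $G$ be a connected simple graph on
$[n]$ with integer weights in $[1,W]$, given as a graph stream in
uniformly random order. A randomized algorithm with one pass,
polynomial time, and $O_{\epsilon,\delta,W}(n\log^{O(1)}n)$ bits stores
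$K\subseteq G$ such that $\HK(K)\le(1+\epsilon)\HK(G)$ with probability
at least $1-\delta$.
\end{theorem}

Any offline guarantee relative to the Held--Karp bound can then be
applied to $K$. In polynomial time this gives ratio $3/2+\epsilon$ for
bounded weights, and ratio $7/5+\epsilon$ for \emph{graphic TSP}, the
case $W=1$. Some restriction on the weights of a graph stream is
necessary.

\begin{theorem}[Unbounded weights]\label{thm:lower}
Fix $\epsilon>0$. A one-pass algorithm that estimates $\TSP(G)$ within a
factor $2-\epsilon$, with probability $2/3$, on random-order graph
streams with integer weights in $[1,2n^2]$ uses $\Omega_\epsilon(n^2)$
bits.
\end{theorem}

The constants in our algorithms grow very quickly with $1/\epsilon$ and
$1/\delta$. We make no claim about metric streams in adversarial order.

\subsection{Related work}
\paragraph{One pass, adversarial order.}
For graphic TSP, Chen, Kannan, and Khanna estimate the cost within
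$11/6$~\cite{ckk}, and the algorithm of Behnezhad, Roghani, Rubinstein,
and Saberi gives $1.83$~\cite{brrs}. Theorem~\ref{thm:lower} extends the
lower bound of~\cite{ckt} for weighted graph streams to random order.

\paragraph{One pass, random order.}
Farhadi, Hajiaghayi, and Mahdavi gave a $(1-\epsilon)$-approximation for
maximum-weight matching in this model~\cite{fhm}. An
$\alpha$-approximate matching yields a $(2-\alpha/3)$-estimate for
graphic TSP (\cite{ckk}; see also~\cite{ajx}). Their result thus implies
$5/3+\epsilon$ for graphic TSP, the best previous ratio that we know of.
We know of no earlier result specific to random order for general
metrics.

\paragraph{Multiple passes.}
Two passes give a $1.96$-estimate in weighted graph streams~\cite{ckt}.
Alipour approximates the Held--Karp bound within $1+\epsilon$ in
$\widetilde O(\epsilon^{-4})$ passes~\cite{alipour}, which gives
estimates within $3/2+\epsilon$ in general and $7/5+\epsilon$ for graphic
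TSP. These algorithms allow any order. Theorems~\ref{thm:main}
and~\ref{thm:bounded} attain the same two ratios with one random-order
pass, and they produce tours.

\paragraph{Tools.}
Our sparsification lemma uses several techniques of~\cite{fhm}: rules
for keeping edges that are fixed during a prefix, a regularized dual as
a measure of progress, and polynomial estimators for local properties of
a partly unseen graph. Propositions~\ref{prop:select}
and~\ref{prop:score} are mean-square variants of their Lemma~3.1 and
Proposition~5.2. We prove both in full, since we need them on vertex
sets of every size and cannot discard the edges at high-degree vertices.
The parity correction follows Wolsey~\cite{wolsey}. Rerouting tours
through nets is standard in doubling metrics~\cite{bgk}, the random gaps
between scales are an instance of shifting~\cite{baker}, and sampling
centers at increasing rates is familiar from ruling sets~\cite{kp}.

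\subsection{Technical overview}
\paragraph{Why nets are not enough.}
Moving the ends of an edge of length about $s$ to an $\epsilon s$-net
changes its length very little. If a net point has few other net points
within distance $2s$, we can store all these distances. The remaining
net points are \emph{dense}. The distances among them can encode an
arbitrary graph, so most must be discarded. Dense points do have one
advantage: they lie within distance $2s$ of a very small random set of
\emph{hubs}. Nearby hubs can be connected almost for free, and together
they behave like a single root.

\paragraph{Idea 1: Which dense edges should we keep? A rooted
relaxation.}
Join a root to every vertex at a fixed price. The Held--Karp relaxation
of the resulting graph is essentially determined by its constraints on
sets of constant size. A near-optimal dual solution for the selected
edges can therefore be computed locally. It gives every vertex a
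\emph{radius}, and a missing edge is worth keeping when it is shorter
than the sum of two radii. A single such edge may be useless, because
its ends can lie in the same dual sets. Only linearly many pairs overlap
substantially, however, so repeated selection must lower the dual
optimum.

\paragraph{Idea 2: How can the scales be treated separately? Use the
relaxation only for parity.}
The long edges of an optimum tour depend on how it visits the points at
much smaller scales, which the algorithm does not know in time. We avoid
this dependence. In the analysis, we delete the dense edges of an
optimum tour and reconnect the pieces by edges of a minimum spanning
forest, at no extra cost. All vertices of odd degree are now dense net
points. Half of a fractional tour of the net pays for correcting
\emph{any} parity pattern on it. This is the source of the ratio $3/2$.

\paragraph{Idea 3: Why is there no loss in the number of scales? Hubs
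are shortcuts.}
We need one fractional tour for each of logarithmically many ranges of
scales. The tour for one range is charged to the part of the optimum
tour near its dense points. Where this part also runs near dense points
of a lower range, it can skip ahead through the lower hubs. Hence every
piece of the optimum tour is charged once.

\subsection{Organization}
Section~\ref{sec:prelim} lists the facts we use about tours and arrival
times. Section~\ref{sec:metric} derives Theorem~\ref{thm:main} from the
rooted sparsification lemma. Section~\ref{sec:rooted} reduces that lemma
to a selection statement, which Section~\ref{sec:select} proves.
Section~\ref{sec:graphs} treats graph streams.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Tours and the Held--Karp bound.}
Let $G$ have nonnegative edge costs $c$. A \emph{tour} is a connected
spanning multigraph of edges of $G$ with all degrees even. Its minimum
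cost is $\TSP(G)$. An edge used more than twice can lose two copies, and
the result is still a tour. In a metric, a tour shortcuts to a
Hamiltonian cycle of no greater cost. With $\partial S$ denoting the
edges that leave $S$,
\[
 \HK(G)=\min\{c\cdot x:\ x\ge0,\ x(\partial S)\ge2
        \text{ for }\varnothing\ne S\subsetneq V(G)\}\le\TSP(G).
\]
The \emph{rooted bound} $\HK_R(G)$ is the Held--Karp bound after adding
a root joined to every vertex at cost $R$. An \emph{$O$-join} is an edge
set whose vertices of odd degree are exactly $O$. The matching number is
$\nu$. We use four known facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em,itemsep=2pt]
\item If $G$ is connected and $|O|$ is even, some $O$-join costs at most
$\HK(G)/2$~\cite{ej,wolsey}. The Christofides--Serdyukov algorithm adds
a cheapest join to a minimum spanning tree, for a total of at most
$\frac32\HK(G)$~\cite{wolsey}.
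\item With unit costs, a tour of cost at most $\frac75\HK(G)$ can be
found in polynomial time~\cite{sv}.
\item Some optimum solution of $\HK(G)$ has
$\sum_ex_e\le2(|V(G)|-1)$. To see this, scale a rational optimum to a
$2k$-edge-connected multigraph. The union of $2k$ successive maximal
spanning forests is still $2k$-edge-connected~\cite{ni}.
\item Let $\Lambda\ge\log_2n$. In each dyadic weight class, keep an
arriving edge unless a path of at most $2\Lambda$ kept edges of the class
joins its ends. This \emph{spanner} has $O(n)$ edges per class and
stretches distances by at most $4\Lambda$~\cite{addjs}.
\end{enumerate}

\paragraph{Parameters.}
Put $\Lambda=\lceil\log_2(nW)\rceil+\Lambda_0$, where the constant
$\Lambda_0$ is large in terms of the fixed parameters. A word has
$O(\Lambda)$ bits. We bound the expected peak space. Stopping a run that
exceeds a large multiple of this bound makes it a worst-case bound, at
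an arbitrarily small cost in success probability.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$s$, $\phi_s(v)$ & a scale, and the center of $v$ at that scale\\
$R_j$, $\sigma_j$ & root price and net resolution of period $j$\\
$Z_j$, $B_j$, $U_j$ & hubs, dense centers, and net of period $j$\\
$F$ & cheap edges connecting nearby hubs (analysis only)\\
$y_S$, $r_v$, $Y_{uv}$ & dual weight of a set, radius of a vertex, overlap of a pair\\
$H$, $J$ & edges selected by earlier rules, and candidate edges\\
$X$, $A$ & endpoints of a sample of $H$, and eligible vertices\\
\bottomrule
\end{tabular}
\caption{Recurring symbols.}
\end{table}

\subsection{Arrival times and lost edges}
We give the edges independent uniform arrival times in $[0,1]$. An
algorithm that knows the number of edges can generate the sorted times
one after another and attach them to the stream. We only compare times
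with polynomially many interval endpoints. Word-sized precision
therefore changes the law of a run by $2^{-\Omega(\Lambda)}$, which we
ignore.

Suppose a procedure decides whether to store an arriving edge from that
edge, the time, its coins, and the edges it has stored with their times.
Its \emph{record} at a fixed time $t$ consists of the coins and stored
edges so far, with their times. An edge is \emph{lost} if it has arrived
and is not in the record.

\begin{lemma}[Conditioning on a record]\label{lem:record}
Given the record at time $t$, the edges outside it have independent
arrival times. Each is lost with probability at most $t$, and arrives in
a given later interval of length $q$ with probability at least $q$.
\end{lemma}
\begin{proof}
Fix the coins. A record occurs exactly when its edges have the listed
times and every other edge avoids the times at which the procedure,
following that record, would have stored it. This is a product event.
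Each other edge is left uniform on a subset of $[0,1]$ that contains
$(t,1]$.
\end{proof}

\section{Tours in an arbitrary metric}\label{sec:metric}
This section proves Theorem~\ref{thm:main}. Let $1/\epsilon$ be a large
power of two. Call a nonnegative random variable \emph{negligible} if
its expectation is $O(\epsilon)\OPT$, with an absolute constant. We show
that $\TSP(K)$ is at most $\frac32\OPT$ plus a negligible term. Markov's
inequality and a rescaling of $\epsilon$ then give the stated
probability.

\subsection{The rooted sparsification lemma}
The following lemma is proved in Sections~\ref{sec:rooted}
and~\ref{sec:select}. It does not assume the triangle inequality.

\begin{lemma}[Rooted sparsification]\label{lem:rooted}
Fix $\eta>0$. Let $G$ be a simple graph on a known set of $N$ vertices,
with costs in $[0,2R]$ and independent uniform arrival times. A one-pass
polynomial-time algorithm with expected space $O_\eta(N)$ words stores
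$K\subseteq G$ such that
\[
                \E\,\HK_R(K)\le\HK_R(G)+\eta RN .
\]
\end{lemma}

\subsection{Scales, centers, and hubs}
The \emph{scales} are the powers of two $s$ with $1\le s<2W$. A pair has
scale $s$ if its length lies in $(s/2,s]$. Define $g$ by
$2^g=2\epsilon^{-6}$, put $h=g/\epsilon$, and draw $a$ uniformly from
$\{0,\dots,h-1\}$. Set
\[
       R_j=2^{jh-a},\qquad \sigma_j=\epsilon^{-5}R_{j-1},\qquad
       q=\Lambda^{-3}.
\]
\emph{Period} $j\ge1$ consists of the scales with $R_{j-1}\le s<R_j$.
Those below $2^gR_{j-1}$ are \emph{gap scales}, and the others are
\emph{main scales}. A fixed scale is a gap scale with probability
$\epsilon$. Every scale of period $j$ has $2s\le R_j$, and every main
scale has $2\sigma_j\le\epsilon s$.

Algorithm~\ref{alg:metric} describes the pass, and $K$ is everything it
stores. Step~2 ends at a time $t_1\le\Lambda^{-2}$, and Step~3 at
$t_2=t_1+\epsilon\le2\epsilon$. Unless we say otherwise, records and lost
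pairs refer to Steps~1--3, over all scales and periods together.

\begin{algobox}[!tb]
\small
\textbf{Throughout:} maintain a minimum spanning tree and the spanner of
(F4). Steps~1 and~2 run in parallel for all scales $s$, and Steps~3
and~4 for all periods $j$.
\begin{enumerate}[leftmargin=1.6em,itemsep=3pt,topsep=3pt]
\item \textbf{Centers.} All points start out live. In stage
$i=0,\dots,\lceil\log_2n\rceil$, each live point $v$ independently
becomes a \emph{center} with probability $\pi_i=\min\{1,2^i/n\}$. It then
sets $\phi_s(v)=v$ and stops being live. Read an interval of length $q$.
When a pair of length at most $\epsilon s$ joins a live point $v$ to a
center $w$ of this stage, store it and set $\phi_s(v)=w$. The point $v$
stops being live.
\item \textbf{Hubs.} A \emph{link} is a pair of centers with length in
$(\epsilon s,2s]$. Each center independently becomes a \emph{hub} with
probability $\Lambda^{-12}$. Read an interval of length $q$. A center is
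\emph{dense} if a link from it to a hub arrives in this interval; store
the first such link. From then on, store every link with an endpoint
that is not dense.
\item \textbf{Nets.} Let $B_j$ be the union of the dense centers over the
main scales of period $j$. For an interval of length $\epsilon$, store
all pairs in $B_j$ of length at most $\sigma_j$. Consider the graph of
all such pairs in the record, and choose a maximal set
$U_j\subseteq B_j$ of points that are pairwise more than two edges apart
in it.
\item \textbf{Dense pairs.} Let $G_j$ consist of the pairs in $U_j$ of
length at most $2R_j$ that are not lost at time $t_2$. Give those
already stored fresh uniform times in $(t_2,1]$. Maintain a minimum
spanning forest $T_j$ of $G_j$. Apply Lemma~\ref{lem:rooted} to $G_j$,
with $R=R_j$ and $\eta=2^{-h}$, to store $K_j$.
\end{enumerate}
\caption{The pass over a metric stream.}
\label{alg:metric}
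\end{algobox}

\begin{lemma}[Centers are spread out]\label{lem:centers}
With probability at least $1-n^{-2}$, for every scale $s$, each set of
diameter at most $\epsilon s$ contains at most $\Lambda^6$ centers of
scale $s$.
\end{lemma}
\begin{proof}
Fix $s$ and use the record of this scale alone. It contains no pair of
live points. For a point $v$ that is live at the start of stage $i$, let
$n_i(v)$ count the other live points within distance $\epsilon s$. By
Lemma~\ref{lem:record}, $v$ outlives the stage with probability at most
$\exp(-q\pi_in_i(v))$. Except with probability $n\Lambda e^{-5\Lambda}$,
every point that outlives a stage thus has $\pi_in_i(v)\le5\Lambda^4$.
As $\pi_0=1/n$ and $\pi_{i+1}\le2\pi_i$, every live point then has
$\pi_in_i(v)\le10\Lambda^4$ at the start of each stage.

By the Chernoff bound, more than $60\Lambda^4$ of these $n_i(v)$ points
become centers with probability at most $2^{-60\Lambda^4}$. A union bound
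shows that every center has at most $60\Lambda^5$ other centers within
distance $\epsilon s$ that were created no later than itself. Apply this
to the last center of the given set.
\end{proof}

\paragraph{Space.}
Use the record of one scale again; Step~1 stores no link. A center with
$k$ links fails to be dense with probability at most
$(1-\Lambda^{-15})^k$. Hence Step~2 stores $O(n\Lambda^{15})$ links per
scale in expectation. A ball of radius $\sigma_j$ has diameter at most
$\epsilon s$ for every main scale $s$ of period $j$. By
Lemma~\ref{lem:centers}, Step~3 stores $O(hn\Lambda^6)$ pairs per period
in expectation. All other structures take $O_\epsilon(n)$ words per
scale in expectation.

\paragraph{Connecting the hubs.}
Every edge of an optimum tour has scale at most $\OPT$. From now on we
consider only the periods with $R_{j-1}\le\OPT$. There are at most
$\Lambda$ of them. Let $Z_j$ be the set of hubs of all scales in period
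$j$. Each dense center of the period has a stored link of length at most
$R_j$ to $Z_j$.

An optimum tour splits into at most $1+\OPT/(\epsilon s)$ arcs of length
at most $\epsilon s$. By Lemma~\ref{lem:centers}, each scale $s$ under
consideration has $O_\epsilon(\Lambda^6\OPT/s)$ centers in expectation.
Since $R_j\le2^hs$ in period $j$,
\begin{equation}\label{eq:hubs}
      \Theta=\sum_jR_j|Z_j|\quad\text{satisfies}\quad
      \E\,\Theta=O_\epsilon(\Lambda^{-5})\OPT .
\end{equation}
Thus even $\Lambda^4\Theta$ is negligible. Let $F_j$ be a spanning forest
of the graph that joins two hubs of $Z_j$ when their distance is at most
$\Lambda^3R_j$. The union $F=\bigcup_jF_j$ has length
$d(F)\le\Lambda^3\Theta$.

\subsection{Summing over the periods}
For a point set $S$, let $\tour_j(S)$ be the least length of a cyclic
order of $S$ in the metric $\min\{d,2R_j\}$. It is zero if $|S|\le1$.

\begin{lemma}[The periods share one tour]\label{lem:sum}
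For any sets $S_j\subseteq B_j$,
\[
   \sum_j\tour_j(S_j)\le(1+8/\Lambda)\OPT+8\sum_jR_{j-1}|S_j|
                          +2\Lambda^4\Theta .
\]
\end{lemma}
\begin{proof}
Embed the metric isometrically in $\ell_\infty^n$ and draw an optimum
tour with straight segments. Parametrize this closed curve $\gamma$ by
arc length. Let $\Gamma_j$ be the set of parameters $t$ with
$d(\gamma(t),S_j)<R_j$, and put
$\Gamma_j'=\Gamma_j\setminus\bigcup_{i<j}\Gamma_i$. The sets $\Gamma_j'$
are disjoint, so their measures $|\Gamma_j'|$ sum to at most $\OPT$.

Fix $j$ with $|S_j|\ge2$. Put $\psi(x)=\max\{0,R_j-d(x,S_j)\}$ and
\[
           d_j(x,y)=\min\{d(x,y),\ \psi(x)+\psi(y)\}.
\]
As $\psi$ is nonnegative and $1$-Lipschitz, $d_j$ is a pseudometric. It
equals $\min\{d,2R_j\}$ on $S_j$. Let $\rho$ be the shortest-path
pseudometric obtained from $d_j$ by giving the pairs of $F$ length zero.

Let $u,v\in S_j$ be consecutive along the tour, and let $I$ be the
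parameter interval between them. The function $f(t)=\rho(u,\gamma(t))$
is $1$-Lipschitz, and $f(I)$ contains $[0,\rho(u,v)]$. We bound the
measure of $f(I)$ in three parts.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item On $I\setminus\Gamma_j$ we have $\psi(\gamma(t))=0$, so $f$ takes
at most one value.
\item The image of $I\cap\Gamma_j'$ has measure at most
$|I\cap\Gamma_j'|$.
\item For $i<j$ and $t\in\Gamma_i$, the point $\gamma(t)$ is within
$2R_i$ of a hub in $Z_i$. The points this close to one component of
$F_i$ have $\rho$-diameter at most $4R_i$. Such sets for different
components are at distance at least $\Lambda^3R_i/2$, so $\gamma(I)$
meets at most $1+2|I|/(\Lambda^3R_i)$ of them. The image of
$I\cap\Gamma_i$ has measure at most $4R_i+8|I|/\Lambda^3$.
\end{itemize}
Together these give
$\rho(u,v)\le|I\cap\Gamma_j'|+8R_{j-1}+8|I|/\Lambda^2$.

Concatenate shortest $\rho$-routes between consecutive points of $S_j$.
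In the resulting connected even multigraph, reduce each pair of $F$ to
at most two copies. Take an Euler tour and shortcut it in $d_j$. This
shows
\[
 \tour_j(S_j)\le|\Gamma_j'|+8R_{j-1}|S_j|+8\OPT/\Lambda^2+2d(F).
\]
Now sum over the at most $\Lambda$ periods.
\end{proof}

\begin{lemma}[Cost of the fractional tours]\label{lem:fractional}
The sum $\sum_j\HK_{R_j}(K_j)$ is at most $\OPT$ plus a negligible term.
\end{lemma}
\begin{proof}
We may skip periods with $B_j=\varnothing$. In the others, $|Z_j|\ge1$.

\paragraph{Part 1: the nets are small.}
Choose a maximal $S_j\subseteq B_j$ with pairwise distances above
$\sigma_j/2$. Then $\tour_j(S_j)\ge\sigma_j|S_j|/2-R_j|Z_j|$, where the
last term covers the case $|S_j|=1$. Since $8R_{j-1}\le\sigma_j/4$,
Lemma~\ref{lem:sum} and~\eqref{eq:hubs} give
$\E\sum_j\sigma_j|S_j|=O(\OPT)$.

Condition on the record at time $t_1$, and partition $B_j$ into $|S_j|$
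classes of diameter at most $\sigma_j$. By Lemma~\ref{lem:record}, the
pairs within a class are in the record at time $t_2$ independently, each
with probability at least $\epsilon$. Two points of $U_j$ have no common
neighbor along these pairs. A class of $k\ge2$ points thus contains at
most $1+\binom k2(1-\epsilon^2)^{k-2}=O(\epsilon^{-4})$ points of $U_j$
in expectation. As $R_{j-1}=\epsilon^5\sigma_j$, the sum
$\sum_jR_{j-1}|U_j|$ is negligible. Lemma~\ref{lem:sum}, now applied to
the sets $U_j$, bounds $\sum_j\tour_j(U_j)$ by $\OPT$ plus a negligible
term.

\paragraph{Part 2: lost pairs.}
Condition on the record at time $t_2$. This fixes $U_j$, and its pairs
are lost independently, each with probability at most $2\epsilon$. A pair
that is not lost can be traversed in the rooted graph at cost
$\min\{d,2R_j\}$, either directly or through the root. Root edges are
never lost.

Let $u_1,\dots,u_m$ be an optimum cyclic order of $U_j$, and let
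$u_{m+1}$ be the root. Put $e_i=\min\{d(u_i,u_{i+1}),2R_j\}$ for $i<m$,
and $e_m=R_j$. Walk from the root through $u_1,\dots,u_{m+1}$. If
$u_iu_{i+1}$ is lost, go through $u_{i+k}$ instead, for the least $k\ge2$
such that neither $u_iu_{i+k}$ nor $u_{i+1}u_{i+k}$ is lost. This detour
costs at most $2(e_i+\dots+e_{i+k-1})$ and is taken with probability at
most $2\epsilon(4\epsilon)^{k-2}$. The detours therefore cost
$O(\epsilon)\sum_ie_i$ in expectation. The rest of the walk costs at most
$\tour_j(U_j)+2R_j|Z_j|$. Hence $\sum_j\HK_{R_j}(G_j)$ is at most $\OPT$
plus a negligible term.

\paragraph{Part 3: sparsification.}
Condition on all arrivals and coins through time $t_2$. Then $G_j$ is
fixed, and its edges have independent uniform times in $(t_2,1]$. By
Lemma~\ref{lem:rooted}, the nonnegative difference
$\HK_{R_j}(K_j)-\HK_{R_j}(G_j)$ has expectation at most
$2^{-h}R_j|U_j|=R_{j-1}|U_j|$. By Part~1, the sum of these differences is
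negligible.
\end{proof}

\subsection{Assembling the tour}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We transform an optimum tour into a tour of $K$. Pairs of $F$ may be used
without charge until the last step.

\paragraph{Rerouting.}
Let $uv$ be an edge of the optimum tour, with scale $s$ in period $j$.
Its centers $u'=\phi_s(u)$ and $v'=\phi_s(v)$ form a link. If both are
dense and $s$ is a main scale, Step~3 gives points $u'',v''\in U_j$
joined to them by stored paths of length at most
$2\sigma_j\le\epsilon s$. These two points are distinct and at distance
at most $R_j$, and we choose them as a function of the record. Replace
$uv$ by a walk as follows.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em,itemsep=2pt]
\item Suppose $u'$ or $v'$ is not dense. Unless $u'v'$ is lost at time
$t_1$, the walk $u,u',v',v$ is stored and has length at most
$(1+4\epsilon)d(u,v)$. If it is lost, use the spanner. By
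Lemma~\ref{lem:record}, this adds at most
$\Lambda^{-2}\cdot4\Lambda\,d(u,v)$ in expectation.
\item Suppose both are dense, $s$ is a main scale, and $u''v''\in G_j$.
Use the stored paths to $u''$ and $v''$ and a \emph{marked} copy of
$u''v''$. The length is at most $(1+16\epsilon)d(u,v)$.
\item Otherwise both are dense, and either $s$ is a gap scale or $u''v''$
is lost at time $t_2$. This has probability at most $3\epsilon$. Go from
$u$ and $v$ through their centers to the centers' hubs, at total length
at most $5s\le10d(u,v)$. The two hubs are within distance $6s$, so $F_j$
connects them.
\end{enumerate}
We obtain a tour whose cost is at most $\OPT$ plus a negligible term.
Only its marked edges can lie outside $K\cup F$.

\paragraph{Restoring connectivity.}
Treat the periods in turn. Remove the multiset $E_j$ of marked edges of
period $j$. Reconnect the components by Kruskal's algorithm on $G_j$,
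using the edge order that defines $T_j$. The added set $E_j'$ is a
cheapest subset of $G_j$ that reconnects them, so $d(E_j')\le d(E_j)$.
It lies in $T_j$, because the ends of any other edge of $G_j$ are
connected by earlier edges.

\paragraph{Restoring parity.}
The vertices of odd degree are now those of the multigraph $E_j+E_j'$.
They form an even set $O\subseteq U_j$. By (F1), the rooted version of
$K_j$ has an $O$-join of cost at most $\HK_{R_j}(K_j)/2$. Add its edges
other than the root edges.

The remaining odd set $O'$ consists of the points whose root edge is in
the join. It is also the odd set of a multigraph on $G_j$, so it meets
each component of $G_j$ in an even number of points. Pair them within
components. Points adjacent in $G_j$ have hubs within distance $4R_j$, so
paired points have their hubs in one component of $F_j$. Connect each
pair through these hubs. Every point of $O'$ pays at most $R_j$, the
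price of its root edge. We have a tour again, and period $j$ has raised
its cost by at most $\HK_{R_j}(K_j)/2$.

\paragraph{Paying for the hubs.}
After the last period, reduce each pair of $F$ to at most two copies and
replace these by spanner paths. This costs at most
$8\Lambda\,d(F)\le8\Lambda^4\Theta$, which is negligible. By
Lemma~\ref{lem:fractional}, $\TSP(K)$ is at most $\frac32\OPT$ plus a
negligible term.

Trying all cyclic orders, with distances in $K$ recomputed as needed,
takes $O(n)$ further words. Finally, $K$ contains a minimum spanning tree
of the metric. By (F1), the Christofides--Serdyukov tour of $K$ costs at
most $\OPT+\TSP(K)/2$.
\end{proof}

\section{Sparsifying the rooted relaxation}\label{sec:rooted}
This section proves Lemma~\ref{lem:rooted}. Let $U$ be the vertex set,
with $|U|=N$. For a random vector $z$ indexed by $U$ we use the norm
\[
             \|z\|=\Big(\frac1N\,\E\sum_vz_v^2\Big)^{1/2}.
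\]

\subsection{The selection statement}
The algorithm fixes a sequence of rules, each of which keeps certain
later edges. We regard the coins of a rule as tossed for all future edges
as soon as the rule is fixed. The edges selected so far then form a
definite graph $H$. Its past edges are in memory, and its future edges
will be stored when they arrive.

Condition on the history and on these coins. Future arrival times remain
independent and uniform. We can therefore draw a \emph{fresh $q$-sample}
of $H$, which contains each edge independently with probability $q$. Toss
a coin for each stored edge, and take the future edges that arrive in
the next $q$ fraction of the remaining time. Let $X$ be the set of
endpoints of a fresh $p$-sample.

\begin{definition}[Probe rule]
A \emph{probe} of a vertex $w\notin X$ returns the edges of $H$ at $w$,
with their costs, if $\deg_H(w)\le\Delta$. Otherwise it returns
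``heavy''. A \emph{$(\Delta,m)$-probe rule} is a deterministic
polynomial-time procedure that is run from a vertex $v$ and knows $X$ and
some fixed vertex labels. It makes at most $m$ probes, each at $v$ or at
an endpoint of an edge already returned. If its output is to accept or
reject $v$, the accepted vertices are called \emph{eligible}.
\end{definition}

\begin{proposition}[Selection]\label{prop:select}
Fix $\Delta,m$, $0<\gamma<1$, and $0<2p\le\alpha\le1/2$. Let $J$ be a
fixed set of future edges, disjoint from $H$ and recognizable on arrival.
Let $A$ be the eligible set of a $(\Delta,m)$-probe rule. Within an
$\alpha$ fraction of the remaining time, and with $O(N+|H|)$ words, one
can draw $X$ and fix a rule that selects a set $J'\subseteq J$ of later
edges with $\E|J'|=O(N)$. Moreover, some random set $M\subseteq J'[A]$
satisfies
\[
       \|\deg_M\|\le14,\qquad \E\,\nu(J[A])\le10\,\E|M|+\gamma N .
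\]
The hidden constants depend only on the fixed parameters.
\end{proposition}

The proof is in Section~\ref{sec:select}. The algorithm never needs to
know $A$ or $M$.

\subsection{A local dual solution}
Normalize $R=1$. Fix a large integer $L$ and put $\tau=1/L$. Round all
costs up to multiples of $\tau$. By (F3), this raises $\HK_1(G)$ by at
most $2\tau N$, so it suffices to treat the rounded costs.

A \emph{packing} assigns weights $y_S\ge0$ to the nonempty sets
$S\subseteq U$ of size at most $L$. Write
\[
 |y|=\sum_Sy_S,\qquad Y_{uv}=\sum_{S\ni u,v}y_S,\qquad r_v=Y_{vv},\qquad
 y(uv)=r_u+r_v-2Y_{uv}.
\]
Thus $y(uv)$ is the weight of the sets that separate $u$ from $v$. The
packing is \emph{feasible} for $H$ if all $r_v\le1$, and $y(e)\le c_e$
for all $e\in H$. Then $|y|\le N$ and $\sum_vY_{uv}\le L$ for every $u$.
Since $Y_{uv}\le1$, the Frobenius norm satisfies $\|Y\|_F^2\le LN$.
Define
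\[
   f(y)=2|y|-\tau^2\|Y\|_F^2,\qquad
   \Phi(H)=\max\{f(y):y\text{ is feasible for }H\}.
\]
We have $0\le\Phi(H)\le2N$, and $\Phi$ never grows when edges are added.
For two packings feasible for $H$, evaluating $f$ at their midpoint gives
\begin{equation}\label{eq:midpoint}
         \tau^2\|Y-Y'\|_F^2\le4\Phi(H)-2f(y)-2f(y').
\end{equation}

\begin{lemma}[Small sets suffice]\label{lem:small}
For every graph $H$ on $U$, we have $\HK_1(H)\le\Phi(H)+3\tau N$.
\end{lemma}
\begin{proof}
Every feasible packing has $2|y|\le\Phi(H)+\tau N$. By LP duality, some
$x\ge0$ on the rooted graph has at most this cost and satisfies
$x(\partial S)\ge2$ for all nonempty $S\subseteq U$ of size at most $L$.
Consider the inclusion-minimal nonempty sets $S\subseteq U$ with
$x(\partial S)<2$. They are disjoint, since two intersecting ones would
contradict
\[
 x(\partial(S\setminus S'))+x(\partial(S'\setminus S))
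       \le x(\partial S)+x(\partial S').
\]
Each has more than $L$ vertices. Adding $2$ to one root edge in each
makes $x$ feasible, at cost at most $2\tau N$.
\end{proof}

\begin{lemma}[Radii from probes]\label{lem:local}
For all $\Delta$ and $\gamma>0$ there is $m=m(\Delta,\gamma,L)$ with the
following property. Let $X^*=X\cup\{v:\deg_H(v)>\Delta\}$. A
$(\Delta,m)$-probe rule computes the radii $r_v$ of a packing $y$ that is
feasible for $H$ and has
\[
               f(y)\ge\Phi(H)-2|X^*|-\gamma N .
\]
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the family of sets of size at most $L$ that avoid
$X^*$ and are connected in $H$. In an optimum packing, discard the sets
that meet $X^*$. This lowers $f$ by at most $2|X^*|$. Replace each other
set by its components in $H$. This keeps the radii and the values $y(e)$
for $e\in H$, and does not lower $f$. So we may work on $\mathcal S$.

On the box $[0,1]^{\mathcal S}$ consider the concave function
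\[
       \tilde f(y)=f(y)-2\sum_v(r_v-1)_+-2\sum_{e\in H}(y(e)-c_e)_+ .
\]
There are $O_{\Delta,L}(N)$ coordinates, and each coordinate of a
supergradient is $O_{\Delta,L}(1)$. Run $T$ steps of projected
supergradient ascent from zero, with step size $T^{-1/2}$. By the usual
bound for this method, the average iterate is within
$O_{\Delta,L}(N/\sqrt T)$ of the maximum. This is at most $\gamma N$ for
a constant $T$.

For each constraint that this average violates, take the ratio of its
right side to its left side. Multiply each $y_S$ by the least such ratio
among the violated constraints in which it occurs, if any. The result is
feasible. The sum $|y|$ falls by at most the total violation, and
$\|Y\|_F$ does not grow. Hence the new value of $f$ is at least the old
value of $\tilde f$.

In every step, the update of $y_S$ depends only on the edges at $S$ and
on the sets that meet $S$ or are adjacent to it. A search of bounded
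depth from $v$, stopping at $X^*$, therefore determines $r_v$.
\end{proof}

\subsection{Proof of the rooted sparsification lemma}
\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
We obtain error $O(\tau)N$ with an absolute constant.

\paragraph{Step 1: an initial graph.}
Until time $\tau$, keep for each vertex and each cost a list of the first
$2L^2$ incident edges of that cost. Afterwards, select an edge if the
list for its cost is not full at one of its endpoints. The listed and
selected edges form $K_0$. A binomial tail bound gives
$\E|K_0|=O_\tau(N)$.

Let $uv\notin K_0$ arrive after time $\tau$, and let $y$ be feasible for
$K_0$. Then $v$ has $2L^2$ neighbors $w$ in $K_0$ at cost $c_{uv}$, and
one of them has $Y_{vw}\le\tau/2$. The constraint for $vw$, and the same
argument at $u$, give
\begin{equation}\label{eq:radius}
                    r_u,\,r_v\le c_{uv}+\tau .
\end{equation}

\paragraph{Step 2: the rounds.}
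Put $k=L^{10}$, $\gamma=1/k$, and $\alpha=\tau/k^2$. We run rounds
$t=0,\dots,k^2-1$, which all end by time $2\tau$. Round $t$ has $H=K_t$,
where $\E|K_t|\le C_tN$ for a constant $C_t$. Since
$\E|X^*|\le2(p+1/\Delta)C_tN$, we can choose constants $p\le\alpha/2$ and
$\Delta$ with $\E|X^*|\le N/k$. The packing $y^t$ of
Lemma~\ref{lem:local} then satisfies
\begin{equation}\label{eq:near}
               \E[\Phi(K_t)-f(y^t)]\le3N/k .
\end{equation}

At the start of the round, give each vertex an independent uniform label
$a_v\in\{0,\tau,\dots,1-\tau\}$. Call $v$ eligible if $a_v\le r_v^t$. Let
$J$ consist of the future edges $uv\notin K_t$ with
$a_u+a_v\ge c_{uv}+\tau$. Apply Proposition~\ref{prop:select} and put
$K_{t+1}=K_t\cup J'$. Call the resulting set $M_t$. The sets $M_t$ are
disjoint, and
\begin{equation}\label{eq:surplus}
          r_u^t+r_v^t\ge c_{uv}+\tau\qquad(uv\in M_t).
\end{equation}

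Let $\Sigma_t$ consist of the edges $uv\notin K_t$ that arrive after the
start of the round and have $r^t_u+r^t_v\ge c_{uv}+3\tau$. The labels are
independent of $r^t$ and $\Sigma_t$. An edge of $\Sigma_t$ lies in $J[A]$
whenever each endpoint draws the largest label not exceeding its radius.
This has probability $\tau^2$. Applying this to a maximum matching of
$\Sigma_t$ gives
\begin{equation}\label{eq:capture}
             \tau^2\,\E\,\nu(\Sigma_t)\le10\,\E|M_t|+N/k .
\end{equation}

\paragraph{Step 3: in some round $\nu(\Sigma_t)$ is small.}
Divide the rounds into $k$ windows of $k$ consecutive rounds. Over some
window, $\E\,\Phi$ falls by at most $2N/k$. Let $y^+$ maximize $f$ for the
graph at the end of this window. For each $t$ in the window, $y^+$ is
feasible for $K_t$. By~\eqref{eq:midpoint} and~\eqref{eq:near},
\[
                   \|r^t-r^+\|\le L\sqrt{10/k}.
\]
The packing $y^+$ is also feasible for $M_t$. Comparing
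$y^+(uv)\le c_{uv}$ with~\eqref{eq:surplus} and summing gives
\[
   \tau|M_t|\le\sum_v\deg_{M_t}(v)\,|r_v^t-r_v^+|
                       +2\sum_{uv\in M_t}Y^+_{uv}.
\]
By Cauchy--Schwarz, the first sum has expectation at most
$14LN\sqrt{10/k}$. The last terms add up to at most $LN$ over the whole
window, because the sets $M_t$ are disjoint. Some round $t$ of the window
therefore has $\E|M_t|=O(L^2N/\sqrt k)$. By~\eqref{eq:capture}, it has
$\E\,\nu(\Sigma_t)=O(L^4N/\sqrt k)=O(\tau)N$.

\paragraph{Step 4: comparison with the input.}
Fix this round. The endpoints of a maximum matching of $\Sigma_t$ cover
all its edges. Obtain $y'$ from $y^t$ by discarding every set that
contains one of them. Then $|y'|\ge|y^t|-2\nu(\Sigma_t)$.

Every edge $e$ that arrives after time $2\tau$ has $y'(e)\le c_e+3\tau$.
For $e\in K_t$ this follows from feasibility. For
$e\notin K_t\cup\Sigma_t$ it follows from the definition of $\Sigma_t$.
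For $e\in\Sigma_t$, one endpoint now has radius zero, and
\eqref{eq:radius} bounds the other. Earlier edges have $y'(e)\le2$.

Let $x$ be a fixed optimum solution of $\HK_1(G)$ with
$\sum_ex_e\le2N$, as in (F3). Its expected mass on edges arriving before
time $2\tau$ is at most $4\tau N$. Hence
\[
   2\,\E|y'|\le\E\sum_Sy'_S\,x(\partial S)\le\HK_1(G)+6\tau N+8\tau N .
\]
As $f(y^t)\le2|y^t|$, inequality~\eqref{eq:near} and
Lemma~\ref{lem:small} give $\E\,\HK_1(K_t)\le\HK_1(G)+O(\tau)N$. The
final graph contains $K_t$, and it has $O_\tau(N)$ edges in expectation.
\end{proof}

\section{Selecting edges between eligible vertices}\label{sec:select}
We prove Proposition~\ref{prop:select} by the method of~\cite{fhm}.
First we replace eligibility by a score that can be estimated without
bias. Then we use the estimates to set sampling probabilities.

\subsection{Polynomial scores}
\begin{proposition}[Scores]\label{prop:score}
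Fix $p,\Delta,m$ and $\theta>0$. There are a constant $b$ and numbers
$g_v\ge\theta$ and $\kappa_v\ge0$, determined by $H$, $X$, and the rule,
with
\[
            \|g-\one_A\|\le2\theta,\qquad\|\kappa\|=O(1).
\]
Given $X$, a fresh $q$-sample of $H$ yields unbiased estimates $\hg_v$ of
$g_v$ such that
\begin{equation}\label{eq:cov}
     \E\,\hg_v^{\,2}+\sum_w|\operatorname{Cov}(\hg_v,\hg_w)|
                \le q^{-b}\kappa_v .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: counting patterns.}
A \emph{pattern} is a pair $(P,Q)$, where $P$ is a nonempty vertex set
disjoint from $X$ and $Q\subseteq H$. Every edge of $Q$ must meet $P$, and
the edges of $Q$ inside $P$ must connect $P$. Its \emph{size} is $|Q|$,
and its \emph{height} is the largest degree in $H$ of a vertex of $P$. It
is a pattern \emph{at} each vertex of $P$.

If two patterns are at a common vertex or share an edge, their union is a
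pattern. A pattern of bounded size is such a union in only $O(1)$ ways.
For every fixed $b$,
\begin{equation}\label{eq:patterns}
   \E\sum_{\text{patterns of size}\,\le\,b}e^{p\cdot\text{height}/2}
            =O_{b,p}(N).
\end{equation}
Indeed, assign each pattern to a vertex $w\in P$ of largest degree $k$.
There are $O_b((1+k)^b)$ possibilities for a given $w$, and
$\Pr[w\notin X]\le e^{-pk}$.

\emph{Step 2: expanding the rule.}
For $v\in X$ no probe is possible, and the answer is known. Let
$v\notin X$, and assume that the rule starts by probing $v$. A
\emph{transcript} is a sequence of possible answers that makes the rule
accept $v$. Keep the transcripts whose listed edges lie in $H$ with the
listed costs. The probed vertices and listed edges of each form a pattern
at $v$ of size at most $m\Delta$, and each pattern arises $O(1)$ times.

Such a transcript is the true one exactly when all probed vertices have
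the degrees it claims. So $\one_A(v)$ is a sum, over these transcripts,
of products of at most $m$ factors $\chi(\deg_H(w))$. Each $\chi$ is the
indicator of one value in $\{0,\dots,\Delta\}$ or of all values above
$\Delta$.

Put $\vartheta=p/(8m)$. Polynomial multiples of $e^{-\vartheta x}$ are
uniformly dense among the continuous functions on $[0,\infty)$ that
vanish at infinity~\cite{stone}. Hence for $0<\xi<1$, each $\chi$ is
within $\xi e^{\vartheta k}$ of a rational polynomial at every integer
$k\ge0$. Substitute these polynomials and call the sum $z_v$. For
$v\in X$, put $z_v=\one_A(v)$.

A transcript of height $k$ contributes an error of
$O(\xi e^{m\vartheta k})$. Expand the fourth power of the total error at
$v$, and group the terms by the union of their four patterns. Since
$4m\vartheta=p/2$, equation~\eqref{eq:patterns} gives
$\E\sum_v(z_v-\one_A(v))^4=O(\xi^4)N$, with a constant independent of
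$\xi$. Set $g_v=\theta+z_v^2$. We have
$|z_v^2-\one_A(v)|\le2|z_v-\one_A(v)|+|z_v-\one_A(v)|^2$, so a small
constant $\xi$ gives $\|g-\one_A\|\le2\theta$.

\emph{Step 3: the estimator.}
A power of $\deg_H(w)$ counts tuples of edges at $w$. Thus $g_v$ is a
known constant plus a sum over the patterns at $v$ of size at most some
constant $b_0$. The coefficient of a pattern is bounded and can be
computed from the pattern, $X$, and the labels. To obtain $\hg_v$, keep
the patterns whose edges all lie in the sample, and multiply their
coefficients by $q^{-|Q|}$. This estimate is unbiased, and the patterns
can be enumerated one at a time.

Terms with no common edge are independent. So the left side
of~\eqref{eq:cov} is at most $q^{-2b_0}\kappa_v$, where $\kappa_v$ is a
constant times one plus the number of patterns at $v$ of size at most
$2b_0$. Taking unions once more, \eqref{eq:patterns} gives
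$\|\kappa\|=O(1)$.
\end{proof}

\subsection{Loads and sampling probabilities}
Apply Proposition~\ref{prop:score} with $\theta=\gamma/58$. Let $D_*$ be
a large constant power of two. Let $D_0>D_1>\cdots$ be the powers of two
from the least one that is at least $\max\{N,D_*\}$ down to $D_*$. Let
$q_i$ be $D_i^{-1/(2b+2)}$, rounded up to a power of two. For large $D_*$
we have $p+2\sum_iq_i\le\alpha$, so Algorithm~\ref{alg:select} fits its
time budget. Call an edge \emph{late} if it arrives after that budget
ends.

\begin{algobox}[!tb]
\small
Draw $X$ and make every vertex active. In stage $i=0,1,\dots$, let $J_i$
be the set of edges of $J$ between active vertices that have not arrived
by the start of the stage. Read two intervals, each a $q_i$ fraction of
the time remaining at that start.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em,itemsep=2pt,topsep=3pt]
\item Use the first for a fresh $q_i$-sample of $H$, and compute all
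$\hg_w$.
\item Let $\hl_i(v)$ be the sum of $\hg_w/(q_iD_i)$ over the edges
$vw\in J_i$ in the second.
\item Deactivate every vertex with $\sum_{j\le i}\hl_j(v)\ge1$.
\end{enumerate}
Put $x_e=\sum_{i:\,e\in J_i}1/D_i\le1$. \emph{Sample} each late edge
$e\in J$ independently with probability $x_e$. Select it if it is sampled
or if both endpoints are still active.
\caption{The selection rule. For a late edge, $x_e$ is determined by the
stages at which its endpoints were deactivated.}
\label{alg:select}
\end{algobox}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
Define the loads and their estimation error by
\[
 \ell_i(v)=\frac1{D_i}\sum_{vw\in J_i}g_w,\quad
 \ell(v)=\sum_i\ell_i(v)=\sum_{vw\in J}x_{vw}g_w,\quad
 \err(v)=\max_i\Big|\sum_{j\le i}(\hl_j(v)-\ell_j(v))\Big|.
\]

\paragraph{Part 1: the loads are bounded.}
Since $J_i\subseteq J_{i-1}$, we have $\ell_i(v)\le2\ell_{i-1}(v)$. Before
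the last stage in which $v$ is active, its load is at most $1+\err(v)$.
Hence $\ell(v)\le\ell_0(v)+3+3\,\err(v)$. Also
$\|\ell_0\|\le\|g\|\le2$, because $D_0\ge N$. Therefore
\begin{equation}\label{eq:load}
                     \|\ell\|\le5+3\|\err\| .
\end{equation}

Condition on $X$ and the history before stage $i$. As $H$ and $J$ are
disjoint, the two samples of the stage are independent. So $\hl_i(v)$ has
mean $\ell_i(v)$, and by~\eqref{eq:cov} its variance is at most
\[
     D_i^{-2}q_i^{-b-1}\sum_{vw\in J_i}\kappa_w
           \le D_i^{-3/2}\sum_{vw\in J_i}\kappa_w .
\]
Sum over $v$ and use $\deg_{J_i}(w)\le D_i\ell_i(w)/\theta$. The total is
at most $\theta^{-1}D_*^{-1/2}\sum_w\kappa_w\ell_i(w)$. Doob's $L^2$
inequality and Cauchy--Schwarz now give
\[
       \|\err\|^2\le4\theta^{-1}D_*^{-1/2}\,\|\kappa\|\,\|\ell\| .
\]
Together with~\eqref{eq:load}, this shows $\|\err\|\le\theta$ and
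$\|\ell\|\le6$ for a large constant $D_*$.

The total mass of $x$ is at most $\sum_v\ell(v)/\theta$. The graph $J_i$
of the last stage has at most $D_*\sum_v\ell(v)/\theta$ edges. Thus
$\E|J'|=O(N)$.

\paragraph{Part 2: deactivated vertices carry eligible mass.}
Let $A'=\{v\in A:g_v\ge1/2\}$. Then $\E|A\setminus A'|\le4\theta N$, and
$|g-\one_{A'}|\le|g-\one_A|$ at every vertex. Put
$\lambda(v)=\sum_{w\in A'}x_{vw}$. We have $\lambda\le2\ell$, so
$\|\lambda\|\le12$. Exchanging the order of summation gives
\[
  \E\sum_{v\in A'}(\ell(v)-\lambda(v))
     =\E\sum_w(g_w-\one_{A'}(w))\lambda(w)\le24\theta N .
\]
Let $Z$ be the set of deactivated vertices. Each has
$\ell(v)\ge1-\err(v)$. Since $\sum_{v\in A'}\lambda(v)=2x(J[A'])$, we get
\begin{equation}\label{eq:cover}
            \E|Z\cap A|\le2\,\E\,x(J[A'])+29\theta N .
\end{equation}

\paragraph{Part 3: the set $M$.}
Let $M_1$ consist of the sampled edges of $J[A']$. Given $X$ and the
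history before stage $i$, each edge of $J_i$ is late with probability at
least $1/2$. Summing over the stages gives
$\E|M_1|\ge\frac12\E\,x(J[A'])$. The sampling coins are independent, so
$\|\deg_{M_1}\|^2\le\|\lambda\|^2+\|\lambda\|<13^2$.

Choose a maximum matching of $J[A]$ as a function of $X$. In expectation
at least half of its edges are late. Let $M_2$ consist of its late edges
that avoid $Z$. All of these are selected, and at most $|Z\cap A|$ edges
of the matching meet $Z$. By~\eqref{eq:cover},
\[
      \tfrac12\E\,\nu(J[A])\le\E|M_2|+4\,\E|M_1|+29\theta N .
\]
The set $M=M_1\cup M_2$ has both required properties.
\end{proof}

\section{Graph streams}\label{sec:graphs}
\subsection{Bounded weights}
With bounded weights there is only one range of scales. We show that the
rooted and unrooted relaxations then lose almost the same amount when
edges are discarded.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
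Fix a small $\eta>0$. Choose $\rho_0$ with
$\sum_{\rho=1}^{\rho_0}1/\rho\ge1/\eta$, and put $R=W(\rho_0+2)$. Let $K$
consist of the spanner, the first $\Lambda^2$ edges at each vertex, and
the output of Lemma~\ref{lem:rooted} with accuracy $\eta/R$.

If the number of edges is unknown, run one copy of the lemma, with a cap
on its space, for each guess $\lceil(1+\eta/R)^i\rceil\le n^2$. Use the
largest guess that the stream reaches. Its prefix misses each edge with
probability at most $\eta/R$. By (F3), sending the missed part of an
optimum solution through the root costs at most $4\eta n$ in
expectation. Before the cap is imposed, we thus have
\begin{equation}\label{eq:rootedloss}
              \E[\HK_R(K)-\HK_R(G)]\le5\eta n .
\end{equation}

\paragraph{Regions and anchors.}
Let $V_0$ be the set of vertices of degree at least $\Lambda^2$. Every
edge outside $K$ has both ends in $V_0$, so assume $V_0\ne\varnothing$.
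Choose a maximal set $Z\subseteq V_0$ of \emph{hubs} with disjoint
neighborhoods in $K$. Then $|Z|\le n/\Lambda^2$. Let $V_i$ be the set of
vertices at hop distance $i$ from $V_0$. Each $v\in V_i$ has a walk $P_v$
in $K$ that descends to $V_0$ in $i$ edges and reaches a hub in at most
two more.

Some $\rho\in[1,\rho_0]$ has $\rho|V_\rho|\le\eta n$. Put
$I=V_0\cup\dots\cup V_{\rho-1}$. Call an edge \emph{inner} if it meets
$I$, and \emph{outer} otherwise. All outer edges lie in $K$. The
components formed by the inner edges are \emph{regions}, and their
vertices in $Z\cup V_\rho$ are \emph{anchors}. The walk $P_v$ from a
vertex of a region stays in that region and costs at most $R$.

Let $F\subseteq K$ contain the walks $P_v$ for $v\in V_\rho$. Adjacent
vertices of a region have hubs within $2\rho+5$ edges. So fewer than
$|Z|$ spanner paths, each of cost at most $4\Lambda W(2\rho+5)$, connect
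the hubs within every region. Add these to $F$. Now $F$ connects the
anchors of each region, and $c(F)\le4W\eta n$.

\paragraph{Exchanging the inner parts.}
Let $x$ be optimal for $\HK(G)$. Let $(x',z)$ be optimal for $\HK_R(K)$,
where $z_v$ is the value on the root edge of $v$. Form two vectors.
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em,itemsep=2pt]
\item On $K$, take $x$ on the outer edges and $x'$ on the inner edges.
Add $z_v$ along $P_v$ for each $v\in I$, and add $2$ on $F$.
\item On the rooted version of $G$, take $x'$ on the outer edges and $x$
on the inner edges. Put $z_v$ on the root edge of each $v\notin I$. Add
$2$ on $F$ and on the root edge of each hub.
\end{enumerate}
We claim that both are feasible. It suffices to check a set $S$ whose cut
avoids $F$. The anchors of each region then lie on one side of the cut.

Suppose some region has a nonempty set $S'$ of vertices on the other side
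from its anchors. Then $S'\subseteq I$, and all edges of $G$ leaving $S'$
are inner and cross the cut. So does each walk $P_v$ with $v\in S'$. The
first vector puts at least $x'(\partial S')+z(S')\ge2$ on the cut, and the
second at least $x(\partial S')\ge2$.

Otherwise no inner edge crosses the cut. The first vector puts at least
$x(\partial S)\ge2$ on it. For the second, either $S$ meets $I$ and
contains a hub, or it avoids $I$ and receives $x'(\partial S)+z(S)\ge2$.

Adding the costs of the two vectors gives
\[
       \HK(K)+\HK_R(G)\le\HK(G)+\HK_R(K)+4c(F)+2R|Z| .
\]
By~\eqref{eq:rootedloss}, the nonnegative difference $\HK(K)-\HK(G)$ has
expectation $O(W\eta n)$. Since $\HK(G)\ge n$, Markov's inequality
finishes the proof. The ratios stated after the theorem follow from (F1)
and (F2).
\end{proof}

\subsection{Unbounded weights}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $k\ge2$ with $2k>(2-\epsilon)(k+4)$, and put $B=n^2$. Take a vertex
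$o$ and $k$ layers of $m=\lfloor(n-1)/k\rfloor$ vertices. Join consecutive
layers completely, with independent uniform weights in $\{B,2B\}$. Choose
a uniform \emph{special} vertex $v_i$ in each layer $i$. Join all other
vertices, including any left over, to $o$ at weight $1$.

If the $k-1$ \emph{special edges} $v_iv_{i+1}$ all have weight $B$, then
$\TSP(G)\le(k+4)B$. If they all have weight $2B$, the special vertices
are pairwise at distance at least $2B$, and $\TSP(G)\ge2kB$. So with
probability at least $\frac23\cdot2^{2-k}$, the special weights are all
equal and the output identifies their value. For an output independent
of these weights, that probability is at most $\frac12\cdot2^{2-k}$.

Put $\beta=2^{-k}/(2k)$, and call an edge \emph{early} if it arrives
before time $1-\beta$. Condition on the algorithm's coins, the times of
all edges between layers, the weights of those that are not early, and
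the early edges at $o$ with their times. Let $Y_i$ be the set of vertices
of layer $i$ with no early edge to $o$. The $v_i$ are now independent and
uniform in the sets $Y_i$. With probability $1-o(1)$, all these sets have
at least $\beta m/2$ vertices.

The memory at time $1-\beta$ is a function of the early weights, which
are uniform and independent of the $v_i$. Each edge is special with
probability at most $4/(\beta m)^2$. Suppose the memory has $S$ bits. By
Shearer's inequality, its mutual information with the weights of the
early special edges, given the $v_i$, is at most $4S/(\beta m)^2$. The
rest of the stream is independent of the early weights, and all special
edges are early with probability at least $1-k\beta$.

By Pinsker's inequality, the joint law of the output and the special
weights is within total variation distance
$k\beta+O(\sqrt S/(\beta m))+o(1)$ of a law in which the weights are
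uniform and independent of the output. This distance must be at least
$\frac23\cdot2^{-k}$, while $k\beta=\frac12\cdot2^{-k}$. Hence
$S=\Omega_\epsilon(n^2)$.
\end{proof}

\section*{AI use and verification}
This paper was written by an AI model. Its proofs have not been checked
by a proof assistant.

\begin{thebibliography}{99}\small
\bibitem{alipour} S.~Alipour. Semi-streaming estimation of the
Held--Karp bound and graph-metric TSP cost. arXiv:2610.18705, 2026.
\bibitem{addjs} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and
J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput.
Geom.} 9, 1993.
\bibitem{ajx} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching
in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
\bibitem{baker} B.~Baker. Approximation algorithms for NP-complete
problems on planar graphs. \emph{J. ACM} 41, 1994.
\bibitem{bgk} Y.~Bartal, L.-A. Gottlieb, and R.~Krauthgamer. The
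traveling salesman problem: Low-dimensionality implies a polynomial time
approximation scheme. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{brrs} S.~Behnezhad, M.~Roghani, A.~Rubinstein, and A.~Saberi.
Sublinear algorithms for TSP via path covers. \emph{ICALP}, 2024.
\bibitem{ckk} Y.~Chen, S.~Kannan, and S.~Khanna. Sublinear algorithms and
lower bounds for metric TSP cost estimation. \emph{ICALP}, 2020.
\bibitem{ckt} Y.~Chen, S.~Khanna, and Z.~Tan. Sublinear algorithms and
lower bounds for estimating MST and TSP cost in general metrics.
\emph{ICALP}, 2023. arXiv:2203.14798.
\bibitem{christofides} N.~Christofides. Worst-case analysis of a new
heuristic for the travelling salesman problem. Report 388, Carnegie
Mellon University, 1976.
\bibitem{ej} J.~Edmonds and E.~Johnson. Matching, Euler tours and the
Chinese postman. \emph{Math. Programming} 5, 1973.
\bibitem{fhm} A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi. Maximum-weight
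matching in random-order streams: A one-pass
$(1-\epsilon)$-approximation. arXiv:2611.17248, 2026.
\bibitem{fkmsz} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and
J.~Zhang. On graph problems in a semi-streaming model. \emph{Theoret.
Comput. Sci.} 348, 2005.
\bibitem{kp} K.~Kothapalli and S.~Pemmaraju. Super-fast 3-ruling sets.
\emph{FSTTCS}, 2012.
\bibitem{ni} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for
finding a sparse $k$-connected spanning subgraph of a $k$-connected
graph. \emph{Algorithmica} 7, 1992.
\bibitem{sv} A.~Seb\H{o} and J.~Vygen. Shorter tours by nicer ears.
\emph{Combinatorica} 34, 2014. arXiv:1201.1870.
\bibitem{serdyukov} A.~Serdyukov. On some extremal walks in graphs (in
Russian). \emph{Upravlyaemye Sistemy} 17, 1978.
\bibitem{stone} M.~Stone. The generalized Weierstrass approximation
theorem. \emph{Math. Magazine} 21, 1948.
\bibitem{wolsey} L.~Wolsey. Heuristic analysis, linear programming and
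branch and bound. \emph{Math. Programming Study} 13, 1980.
\end{thebibliography}
\end{document}
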